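\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\charge}{charge}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\Top}{top}

\title{Approximation Schemes for Stochastic Facility Location\\ and Facility Leasing in Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

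\begin{document}
\maketitle

\begin{abstract}
In multi-stage stochastic facility location, demands and prices are revealed along a scenario tree, facilities can be opened at every stage, and the expected sum of opening and connection costs is to be minimized. In facility leasing, clients arrive at known times and facilities are rented for intervals of time. Ordinary facility location has had approximation schemes in the Euclidean plane since 1998. For these two generalizations, to our knowledge, no approximation scheme was known even in the plane, and even for two stages.

We give deterministic $(1+\eps)$-approximation algorithms for both problems in metrics of bounded doubling dimension $\ddim$. For an explicit scenario tree with any number of stages and scenarios, the running time is $f(\eps,\ddim)\cdot N^{O(1)}$, where $N$ is the input length. For leasing with any number of lease types it is $N^{f(\eps,\ddim)}$. It suffices that either the facilities or the clients have bounded doubling dimension. We also obtain a scheme for two stages with sample access to the scenarios. Finally, we show that the two-stage problem is APX-hard on tree metrics, where ordinary facility location is solvable exactly.

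The algorithms use a decomposition in which a cluster interacts with the rest of the instance only through the set of times at which it contains an open facility. The analysis rests on a lemma about weighted intervals, which bounds the cost of repairing all cuts, over all scales and all times, by a small fraction of the opening cost.
\end{abstract}

\section{Introduction}

Facilities are usually built before the demand for them is known. The standard model for this situation is stochastic optimization with recourse. Some facilities are opened in advance, a scenario is drawn from a known distribution, and more facilities can then be opened at prices that depend on the scenario. With several stages, information arrives gradually and facilities can be opened after each step. Facility location is one of the problems for which approximation algorithms in this model were first developed \cite{RS04,GPRS04,SS04}. For two stages, Byrka and Srinivasan obtain the ratio $2.2975$ \cite{BS18}, and for $k$ stages Swamy and Shmoys obtain $O(k)$ \cite{SS05}. A close relative is facility leasing \cite{AG07}, in which the demand is known but facilities are available only for the periods that have been paid for. It has a $3$-approximation due to Nagarajan and Williamson \cite{NW13}.

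These algorithms work in arbitrary metrics, where already the ordinary problem is hard to approximate below $1.463$ \cite{GK99}. In low dimension the ordinary problem is much easier. It has approximation schemes in the plane \cite{ARR98}, in Euclidean spaces of fixed dimension \cite{KR07}, in doubling metrics \cite{CFS21}, and in metrics where only the facilities or only the clients are doubling \cite{DHPSY26}. All of these schemes are dynamic programs that record, for each cluster of a hierarchical decomposition, the distances from a few portals to the nearest open facilities. With recourse, these distances differ from one scenario to the next, so the table grows exponentially with the number of scenarios. The same happens with the number of time steps in leasing.

In this paper we ask whether low dimension still helps, and we show that it does. Both problems have approximation schemes in doubling metrics, with no restriction on the number of scenarios, stages or lease types. We also show that the exponential table is a real obstacle. The two-stage problem is APX-hard on trees, so reducing the metric to a graph of bounded treewidth, as portals do, is not enough.

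\subsection{Problem Definitions}\label{sec:problems}

Throughout, $(X\cup Y,\dist)$ is a finite metric space, $X$ is the set of client locations and $Y$ is the set of facility locations. All numbers are rational and $N$ denotes the length of the input.

\begin{definition}[Multi-stage stochastic facility location]
The input is a rooted \emph{scenario tree}. Each node $v$ has a probability $p_v>0$ of being reached, opening costs $o_v\colon Y\to[0,\infty]$ and demands $\mu_v\colon X\to[0,\infty)$. A policy chooses a set $F_v\subseteq Y$ for each node. With $u\preceq v$ meaning that $u$ is $v$ or an ancestor of $v$, the goal is to minimize
\[
\sum_v p_v\Big(\sum_{y\in F_v}o_v(y)+\sum_{x\in X}\mu_v(x)\,\dist\Big(x,\bigcup_{u\preceq v}F_u\Big)\Big).
\]
The \emph{two-stage} problem is the case of a root whose children, the scenarios, are leaves.
\end{definition}

\begin{definition}[Facility leasing]
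Each client has a location in $X$ and an arrival time. There is a list of lease types, each with a duration. A facility $y\in Y$ can be leased from any starting time, at a cost that depends on $y$ and the type. Each client connects to the nearest facility that is leased at its arrival time. The goal is to minimize the sum of leasing and connection costs.
\end{definition}

We solve a common generalization of the two problems.

\begin{definition}[Interval facility location]
Time is the set $[T]=\{1,\dots,T\}$. There are $n$ \emph{clients} $q$, each with a location $x_q\in X$, a time $t_q\in[T]$ and a weight $w_q>0$. There is a list of \emph{leases} $a$, each with a location $y_a\in Y$, an interval $I_a\subseteq[T]$ and a cost $f_a\ge0$. For a set $F$ of leases, write $f(F)=\sum_{a\in F}f_a$, and let $F(t)=\{a\in F: t\in I_a\}$ be its leases that are \emph{active} at time $t$. The goal is to minimize
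\[
\cost(F)=f(F)+\sum_q w_q\min_{a\in F(t_q)}\dist(x_q,y_a).
\]
The minimum is denoted by $\opt$. An instance is \emph{laminar} if any two lease intervals are nested or disjoint.
\end{definition}

\subsection{Our Results}

Our main result is an efficient approximation scheme for the stochastic problem. The exponent of $N$ is an absolute constant, and the number of stages affects the running time only through $N$.

\begin{theorem}\label{thm:stochastic}
Let $\eps\in(0,1/3]$ and suppose that $Y$ or $X$ has doubling dimension at most $\ddim$. A deterministic algorithm computes a $(1+\eps)$-approximation for multi-stage stochastic facility location in time $2^{2^\tau}N^{O(1)}$. Here
\[
\tau=2^{O(\ddim)}/\eps^2\ \text{ if $Y$ is doubling},\qquad \tau=2^{(1/\eps)^{O(\ddim)}}\ \text{ if $X$ is doubling}.
\]
\end{theorem}

For leasing we obtain a polynomial-time approximation scheme. We do not know whether the exponent can be made independent of $\eps$ here.

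\begin{theorem}\label{thm:leasing}
Under the assumptions of Theorem~\ref{thm:stochastic}, and with the same $\tau$, a deterministic algorithm computes a $(1+\eps)$-approximation for facility leasing in time $N^{2^\tau}$.
\end{theorem}

For two stages, the scenarios need not be listed. Suppose that we can only sample them, and that no second-stage opening cost exceeds $\lambda$ times the first-stage cost of the same facility. Then $O(\lambda^2|Y|/\eps^2)$ samples suffice for a $(1+\eps)$-approximation (Corollary~\ref{cor:blackbox}).

Ordinary facility location can be solved exactly on trees \cite{Kol83} and has an approximation scheme on planar graphs \cite{CPP19}. Neither result extends to two stages.

\begin{theorem}\label{thm:hard}
Two-stage stochastic facility location is APX-hard, even when the metric is a tree of depth two.
\end{theorem}

\subsection{Technical Overview}

We describe the case in which $Y$ is doubling. Numbering the nodes of a scenario tree in depth-first order turns subtrees into intervals, so we speak of times for both problems.

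\paragraph{One bit per cluster and time.}
We use a hierarchical decomposition whose consecutive scales differ by a large constant factor, with a random offset. Most distances are then much larger than the scale below them, so the children of a cluster can be treated as points. There are no portals. Seen from outside, a cluster is either \emph{active} at a given time, meaning that it contains an open facility, or it is not. The cost of keeping a cluster active over an interval, and of serving its own clients meanwhile, can be computed without looking outside. To its parent, the cluster therefore looks like a single facility with a price for every interval. Each cluster has a constant number of children, so what remains at each cluster is a dynamic program over time with a constant number of facilities.

\paragraph{Repairing cuts.}
The difficulty is that a client and its facility may be close together and still be separated high up in the hierarchy. Cohen-Addad, Feldmann and Saulpic \cite{CFS21} handle this with a guiding solution $S$. Each facility of $S$ has one relevant scale, its distance to the optimal solution, and it is opened if it is badly cut at that scale. In our setting the distance changes with time, and it can range over so many scales that the facility is almost surely cut at one of them.

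We instead allow a lease to be bought a second time, as a copy on the other side of a cut. When two nearby leases are active together and are separated, a copy of any active lease close to either of them is enough. The question is which leases to copy. Section~\ref{sec:overlap} selects a set of \emph{witnesses} for every scale. They cover every close pair at every time, and their total cost \emph{over all scales} is within a constant factor of the opening cost. A witness is cut at its scale only with small probability, so the copies are cheap.

\paragraph{Ideas from earlier work.}
The decomposition is a variant of Talwar's \cite{Tal04}, and the offset on scales is an instance of the shifting technique \cite{Bak94}. Charging errors to a guiding solution, and iterating to improve that solution, is from \cite{CFS21}. We use three devices of Driemel, H\"ockendorff, Psarros, Sohler and Yue \cite{DHPSY26}. A client enters the dynamic program at a cluster determined by its distance to the guiding solution, so it need not lie in the doubling set. Facilities are attached as extra leaves at intermediate levels, like their ornaments. Finally, in Section~\ref{sec:clients}, a high-dimensional point is described by its distances to a local net, like their proxy sets. The new ingredients are the dynamic program over periods of activity and the selection of witnesses.

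\subsection{Further Related Work}

In general metrics, the threshold $1.463\ldots$ for ordinary facility location has recently been attained; see Hajiaghayi, Mahdian and Mirrokni \cite{HMM26} and the references there. Anthony and Gupta \cite{AG07} discovered the connection between leasing and multi-stage stochastic optimization. De Lima, San Felice and Lee \cite{LSL16} extend the $3$-approximation for leasing to clients with penalties. Reductions from sample access to explicit scenarios are due to Charikar, Chekuri and P\'al \cite{CCP05} and to Swamy and Shmoys \cite{SS05}. Facility location in evolving metrics \cite{EMS14} is a different model, in which distances change and clients pay for switching facilities.

\section{Preliminaries}

For $Z\subseteq X\cup Y$, let $B_Z(p,r)=\{z\in Z:\dist(p,z)\le r\}$. The set $Z$ has \emph{doubling dimension} at most $\ddim$ if every ball of the metric space $(Z,\dist)$ is covered by $2^{\ddim}$ balls of half the radius. We assume that $\ddim$ is a positive integer that is given to the algorithm. A \emph{$D$-net} of $Z$ is a maximal subset whose pairwise distances exceed $D$. It can be found greedily, and every point of $Z$ is within distance $D$ of it. Applying the definition $i+1$ times gives the following standard bound.

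\begin{lemma}[Packing]\label{lem:packing}
If $Z$ has doubling dimension at most $\ddim$, then a $D$-net of $Z$ has at most $2^{(i+1)\ddim}$ points in $B_Z(p,2^iD)$, for every $p\in Z$ and every integer $i\ge0$.
\end{lemma}

We make three assumptions on an instance of interval facility location. First, it is feasible. Second, every time step has a client, so $T\le n$. This is achieved by deleting the other time steps, along with the leases whose intervals become empty, and it preserves laminarity. Third, after scaling, every nonzero distance in $X\cup Y$ lies in $[1,\Delta]$, where $\log\Delta=N^{O(1)}$.

In Sections~\ref{sec:decomposition}--\ref{sec:facilities}, the set $Y$ has doubling dimension at most $\ddim$, and we fix $\eps\in(0,1/3]$ and
\begin{equation}\label{eq:parameters}
K=8^{\ddim},\qquad M=\lceil 12K^3/\eps\rceil,\qquad H=\lceil 512M/\eps\rceil,\qquad \kappa=2^{(H+3)\ddim+1}.
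\end{equation}
By Lemma~\ref{lem:packing}, a $D$-net of $Y$ has at most $K$ points in any ball of $Y$ of radius $4D$.

\section{A Decomposition with Widely Spaced Levels}\label{sec:decomposition}

The decomposition depends on an \emph{offset} $h\in\{0,\dots,H-1\}$ and a \emph{shift} $\alpha\in\{0,\dots,M-1\}$. The algorithm tries all pairs, and the analysis averages over them. For $j\ge0$ and $r\ge0$, put
\[
D_j=2^{h+(j-2)H},\qquad R_j=\frac{D_{j+1}}{4M},\qquad \lev(r)=\min\{j\ge0: r\le R_j/2\}.
\]
Since $2^H\ge48M$, we have
\begin{equation}\label{eq:scales}
12D_j\le R_j\le D_{j+1}/4 .
\end{equation}
Also $D_0<R_0<D_1<1$, so $\lev(r)\ge1$ whenever $r\ge1$. Let $L=\lev(2\Delta)+1$.

\begin{lemma}\label{lem:offset}
For $r\ge1$ and a uniformly random offset, $\E[D_{\lev(r)}]\le 16Mr/H$.
\end{lemma}

\begin{proof}
Let $j=\lev(r)\ge1$. By minimality of $j$, we have $r>R_{j-1}/2=D_j/(8M)$. The exponent of $D_j$ is congruent to $h$ modulo $H$. Hence the $H$ offsets yield $H$ distinct powers of two, each less than $8Mr$. Their sum is less than $16Mr$.
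\end{proof}

\paragraph{Construction of the clusters.}
For $0\le j\le L$, let $Z_j$ be a $D_j$-net of $Y$, chosen independently of $\alpha$ and listed in a fixed order. Then $Z_0=Y$, and $Z_L$ is a single point because $D_L>\Delta$. For $j<L$, the \emph{parent} of $z\in Z_j$ is the first $c\in Z_{j+1}$ with
\[
\dist(z,c)\le(1+\alpha/M)D_{j+1}.
\]
Following parents gives every $y\in Y$ an ancestor in each $Z_j$. A \emph{level-$j$ cluster} is a nonempty set consisting of all points whose ancestor in $Z_j$ is a given point, called its \emph{center}. We regard clusters at different levels as distinct. The clusters form a tree with root $Y$ and with the singletons of level $0$ as leaves. Every point of a level-$j$ cluster is within distance $\sum_{i=1}^j2D_i\le3D_j$ of the center, so the cluster has diameter at most $6D_j$.

\begin{definition}
For $p\in Y$ and $0\le j<L$, the shift $\alpha$ \emph{cuts} $(p,j)$ if $B_Y(p,R_j)$ meets at least two level-$(j+1)$ clusters.
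\end{definition}

\begin{lemma}\label{lem:cut}
Fix $h$, $p\in Y$ and $0\le j<L$. At most $K$ shifts cut $(p,j)$. For every shift, $B_Y(p,R_j)$ meets at most $K$ level-$(j+1)$ clusters.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ cuts $(p,j)$, and let $r_\alpha=(1+\alpha/M)D_{j+1}$. Then two points of the ball have ancestors $z,z'\in Z_j$ with different parents. Both $z$ and $z'$ are within distance $R_j+3D_j<2R_j$ of $p$. Let $c$ be the earlier of the two parents, say the parent of $z$. Then $\dist(z,c)\le r_\alpha<\dist(z',c)$, and therefore
\[
|\dist(p,c)-r_\alpha|<2R_j=D_{j+1}/(2M).
\]
This forces $c\in B_Y(p,4D_{j+1})$, which leaves at most $K$ choices for $c\in Z_{j+1}$. The radii $r_\alpha$ are spaced $D_{j+1}/M$ apart, so each $c$ satisfies the inequality for at most one shift.

For the second claim, a level-$(j+1)$ cluster that meets the ball has its center within distance $R_j+3D_{j+1}\le4D_{j+1}$ of $p$.
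\end{proof}

\paragraph{Extra leaves.}
We now make room for copies of leases. For every level-$(j+1)$ cluster $C$ with center $c$ and every $z\in Z_j\cap B_Y(c,4D_{j+1})$, add a new leaf $(C,z)$ as a child of $C$. The point $z$ need not belong to $C$. Call the resulting tree $\cT=\cT(h,\alpha)$. Its internal nodes are the clusters of level at least $1$.

Each node of $\cT$ has a \emph{range}. The range of a level-$0$ cluster $\{y\}$ is $\{y\}$. The range of the leaf $(C,z)$ above is $B_Y(z,D_j)$. The range of an internal node is the union of the ranges of its children. In particular, every cluster is contained in its range.

\begin{lemma}\label{lem:tree}
A level-$(j+1)$ cluster has at most $\kappa$ children in $\cT$, and the range of each child has diameter at most $10D_j$.
\end{lemma}

\begin{proof}
Let $c$ be the center of the cluster. Each point of $Z_j\cap B_Y(c,4D_{j+1})$ accounts for at most one child cluster and one extra leaf, and there are no other children. Since $4D_{j+1}=2^{H+2}D_j$, Lemma~\ref{lem:packing} gives the first claim.

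Extra leaves have ranges of diameter at most $2D_j$. For clusters, we show by induction that the range of a level-$j$ cluster lies within distance $5D_j$ of its center. This is clear for $j=0$. At level $j+1$, the range of a child cluster lies within distance $2D_{j+1}+5D_j$ of $c$, and the range of an extra leaf lies within distance $4D_{j+1}+D_j$ of $c$. Both bounds are at most $5D_{j+1}$.
\end{proof}

\section{Covering Overlaps of Intervals}\label{sec:overlap}

This section selects the witnesses. The first lemma uses no geometry and holds for any tree of nested clusters. Its point is that the bound does not depend on the height of the tree.

\begin{lemma}[Overlaps]\label{lem:overlap}
Let $U$ be a set of leases, and consider the tree of clusters for any offset and shift, without the extra leaves. There are sets $P(C)\subseteq U$, one for each cluster $C$ of level at least $1$, with the following properties.
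\begin{enumerate}
\item[(a)] If two distinct children $C',C''$ of $C$ each contain the location of a lease of $U(t)$, then $P(C)$ contains a lease that is active at $t$ and located in $C'\cup C''$.
\item[(b)] $\sum_C f(P(C))\le3f(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define sets $\Gamma(C)\subseteq U$ from the bottom up. The \emph{pool} of a leaf $\{y\}$ consists of the leases of $U$ located at $y$. The pool of any other cluster is the union of the sets $\Gamma(C')$ of its children. Let $\Gamma(C)$ be an inclusion-minimal subset of the pool whose intervals have the same union as those of the pool. By induction, $\Gamma(C)$ has an active lease at every time at which some lease of $U$ located in $C$ is active.

By minimality, no interval of $\Gamma(C)$ contains another, so sorting them by left endpoint also sorts them by right endpoint. If two nonconsecutive intervals intersected, they would cover any interval between them. Hence
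\begin{equation}\label{eq:two}
\text{each interval of $\Gamma(C)$ intersects at most two others of $\Gamma(C)$.}
\end{equation}

Call $\{a,b\}\subseteq\Gamma(C)$ a \emph{new pair at $C$} if $a$ and $b$ come from different children of $C$ and $I_a\cap I_b\ne\emptyset$. Let $P(C)$ consist of the leases of the pool that are not in $\Gamma(C)$, which we call \emph{dropped}, together with a cheaper member of each new pair at $C$.

For (a), choose $a\in\Gamma(C')$ and $b\in\Gamma(C'')$ that are active at $t$. If one of them is dropped at $C$, then it lies in $P(C)$. Otherwise they form a new pair, and again one of them lies in $P(C)$.

For (b), a lease is dropped at most once, so the dropped leases contribute at most $f(U)$. A pair can be new only at the lowest cluster that contains both of its locations. For a lease $a$ that is not dropped at its leaf, the clusters $C$ with $a\in\Gamma(C)$ form a path going up from that leaf. Let $\Top(a)$ be the highest of them. If $\{a,b\}$ is a new pair at $C$, then $\Top(a)$ and $\Top(b)$ both lie on the path from $C$ to the root. Name the leases so that $\Top(a)$ is not higher than $\Top(b)$, and charge $\min\{f_a,f_b\}\le f_a$ to $a$. Then $b\in\Gamma(\Top(a))$, and $I_b$ intersects $I_a$. By \eqref{eq:two}, each lease is charged at most twice. The new pairs thus contribute at most $2f(U)$.
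\end{proof}

Two nearby leases may be far apart in one tree. However, among any $K+1$ shifts there is one that keeps them together, so it suffices to apply Lemma~\ref{lem:overlap} to $K+1$ trees.

\begin{lemma}[Witnesses]\label{lem:witness}
Fix the offset $h$ and a set $U$ of leases. There are sets $W_1,\dots,W_{L-1}\subseteq U$, not depending on the shift, with the following properties.
\begin{enumerate}
\item[(a)] Let $a,b\in U(t)$ with $y_a\ne y_b$, and let $j=\lev(\dist(y_a,y_b))$. Then $1\le j\le L-1$, and some lease $e\in W_j$ is active at $t$ and has $y_e$ within distance $6D_j$ of $y_a$ or of $y_b$.
\item[(b)] $\sum_j f(W_j)\le12K f(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each shift $\beta\in\{0,\dots,K\}$, let $P^\beta(C)$ be the sets given by Lemma~\ref{lem:overlap}. These are valid shifts because $M>K$. Let $W_j$ be the union of the sets $P^\beta(C)$ over these $\beta$ and over the clusters $C$ of level $j$ or $j+1$ for the shift $\beta$. Each $P^\beta(C)$ is used for at most two values of $j$, so $\sum_jf(W_j)\le6(K+1)f(U)\le12Kf(U)$.

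In (a), the bounds on $j$ follow from $1\le\dist(y_a,y_b)\le\Delta$. By Lemma~\ref{lem:cut}, some $\beta\in\{0,\dots,K\}$ does not cut $(y_a,j)$. For this shift, $y_a$ and $y_b$ lie in the same level-$(j+1)$ cluster. They lie in different level-$(j-1)$ clusters, because $\dist(y_a,y_b)>R_{j-1}/2\ge6D_{j-1}$. So the lowest cluster $C$ containing both has level $j$ or $j+1$. Its children have diameter at most $6D_j$, and Lemma~\ref{lem:overlap}(a) gives the required $e\in P^\beta(C)$.
\end{proof}

\section{Interval Facility Location with Low-dimensional Facilities}\label{sec:facilities}

This section proves the following theorem, from which our other algorithmic results are derived.

\begin{theorem}\label{thm:facilities}
Let $\eps\in(0,1/3]$, and let $Y$ have doubling dimension at most $\ddim$. A deterministic algorithm computes a $(1+\eps)$-approximation for interval facility location in time $N^{2^\tau}$, where $\tau=2^{O(\ddim)}/\eps^2$. On laminar instances its running time is $2^{2^\tau}N^{O(1)}$.
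\end{theorem}

\subsection{Structural Lemma}

Let $S$ be any feasible solution. For a client $q$, let $s_q\in S(t_q)$ be a lease nearest to $x_q$, and let $\rho_q=\dist(x_q,y_{s_q})$. The \emph{home} of $q$ in $\cT(h,\alpha)$ is the cluster of level $\lev(\rho_q)+1$ that contains $y_{s_q}$. The algorithm uses $S$ only to define the homes. For $x\in X$ and a node $i$ of $\cT$, write
\[
\delta(x,i)=\max_{y\in\range(i)}\dist(x,y).
\]

\begin{definition}[Placements]
A \emph{placement} is a set $\Phi$ of pairs $(a,i)$, where $a$ is a lease, $i$ is a leaf of $\cT$ and $y_a\in\range(i)$. A lease may be placed at several leaves. A node of $\cT$ is \emph{active} at time $t$ if some lease that is active at $t$ is placed in its subtree.

For a client $q$, let $C$ be the first node that is active at $t_q$ on the path from the home of $q$ to the root, the home included. Then $\charge(q)$ is the minimum of $\delta(x_q,i)$ over the children $i$ of $C$ that are active at $t_q$. If there is no such $C$, the charge is infinite. The \emph{value} of the placement is
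\[
\val(\Phi)=\sum_{(a,i)\in\Phi}f_a+\sum_qw_q\charge(q).
\]
\end{definition}

\begin{lemma}[Good placement]\label{lem:structure}
For every feasible solution $S$, there are an offset $h$, a shift $\alpha$ and a placement $\Phi$ in $\cT(h,\alpha)$ such that
\[
\val(\Phi)\le(1+\eps)\opt+\eps\cost(S).
\]
\end{lemma}

\begin{proof}
Let $F^*$ be an optimal solution. Choose $h$ and $\alpha$ independently and uniformly at random. We construct a placement and bound its expected value.

\paragraph{The placement.}
Let $W_1,\dots,W_{L-1}$ be the witnesses of Lemma~\ref{lem:witness} for $U=S\cup F^*$. Place every $b\in F^*$ at the leaf $\{y_b\}$. Next, consider each $j$ and each $e\in W_j$ such that $\alpha$ cuts $(y_e,j)$. Choose $z\in Z_j$ with $\dist(y_e,z)\le D_j$. For every level-$(j+1)$ cluster $C$ that meets $B_Y(y_e,R_j)$, place $e$ at the leaf $(C,z)$. This leaf exists, because $z$ is within distance $D_j+R_j+3D_{j+1}\le4D_{j+1}$ of the center of $C$.

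Given $h$, the sets $W_j$ do not depend on $\alpha$. By Lemma~\ref{lem:cut}, a lease $e\in W_j$ is copied for level $j$ with probability at most $K/M$, and then at most $K$ times. Hence
\begin{equation}\label{eq:opening}
\E\sum_{(a,i)\in\Phi}f_a\le f(F^*)+\frac{K^2}{M}\cdot12Kf(U)\le f(F^*)+\eps\big(f(S)+f(F^*)\big).
\end{equation}

\paragraph{Finding a lease for a client.}
Fix a client $q$, and write $x,t,s,\rho$ for $x_q,t_q,s_q,\rho_q$. Let $b\in F^*(t)$ be nearest to $x$, and put $r=\dist(x,y_b)$. If $\rho+r=0$, then $x=y_s=y_b$. In that case $\{x\}$ is an active child of the home of $q$, and the charge is zero.

So assume that $\rho+r\ge1$, and let $j=\lev(\rho+r)\le L-1$. Let $C$ be the level-$(j+1)$ cluster containing $y_s$. Since $\lev(\rho)\le j$, the home of $q$ lies in the subtree of $C$. Let $\chi=1$ if $\alpha$ cuts $(y_s,j)$, and $\chi=0$ otherwise. We claim that some lease $e$ that is active at $t$ and placed in the subtree of $C$ satisfies
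\begin{equation}\label{eq:near}
\dist(x,y_e)\le r+2\rho\chi+6D_j.
\end{equation}

If $y_b\in C$, take $e=b$. Suppose that $y_b\notin C$. Since $\dist(y_s,y_b)\le\rho+r\le R_j/2$, we have $\chi=1$. Let $k=\lev(\dist(y_s,y_b))\le j$, and let $C'$ be the level-$(k+1)$ cluster containing $y_s$. It lies in the subtree of $C$, so $y_b\notin C'$. Lemma~\ref{lem:witness} gives a lease $e\in W_k$, active at $t$, with $y_e$ within distance $6D_k$ of $y_s$ or of $y_b$. By \eqref{eq:scales}, both $y_s$ and $y_b$ are within distance $R_k/2+6D_k\le R_k$ of $y_e$. Thus $\alpha$ cuts $(y_e,k)$, the cluster $C'$ meets $B_Y(y_e,R_k)$, and $e$ has been placed at a child of $C'$. Finally,
\[
\dist(x,y_e)\le\rho+\dist(y_s,y_b)+6D_k\le r+2\rho+6D_j,
\]
which proves the claim.

\paragraph{Bounding the charge.}
By the claim, $C$ is active at $t$. Let $\widehat C$ be the first active node on the path from the home of $q$ to the root. There are two cases.

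\emph{Case 1: $\widehat C=C$.} The child of $C$ in whose subtree $e$ is placed is active. Its range contains $y_e$ and has diameter at most $10D_j$ by Lemma~\ref{lem:tree}. With \eqref{eq:near}, this gives $\charge(q)\le r+2\rho\chi+16D_j$.

\emph{Case 2: $\widehat C$ is strictly below $C$.} Then $\lev(\rho)+1\le j$, so $\rho\le D_{\lev(\rho)+1}\le D_j$. The range of $\widehat C$ contains $y_s$ and has diameter at most $10D_j$. Hence $\charge(q)\le\rho+10D_j\le11D_j$.

In both cases $\charge(q)\le r+2\rho\chi+16D_j$. The level $j$ depends on $h$ but not on $\alpha$, so $\E[\chi]\le K/M$ by Lemma~\ref{lem:cut}. By Lemma~\ref{lem:offset} and \eqref{eq:parameters},
\[
\E[\charge(q)]\le r+\frac{2K}{M}\rho+\frac{256M}{H}(\rho+r)\le r+\eps(\rho+r).
\]
Multiplying by $w_q$, summing over the clients and adding \eqref{eq:opening} yields
\[
\E[\val(\Phi)]\le\cost(F^*)+\eps\big(\cost(S)+\cost(F^*)\big).
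\]
Some pair $(h,\alpha)$ achieves at most the expectation.
\end{proof}

\subsection{The Algorithm}

\paragraph{Preprocessing stage.}
For a laminar instance, let $\cJ$ consist of $[T]$ and the intervals of the leases. Otherwise, let $\cJ$ consist of all intervals of $[T]$. In both cases,
\begin{equation}\label{eq:closed}
\text{if some members of $\cJ$ have a connected intersection graph, then their union is in $\cJ$.}
\end{equation}
For each client $q$, choose a lease $a$ that is active at $t_q$ and minimizes $f_a+w_q\dist(x_q,y_a)$. Each of these minima is at most $\opt$. The chosen leases therefore form a solution $S_0$ with $\cost(S_0)\le n\cdot\opt$.

\paragraph{Dynamic program.}
Fix a solution $S$ and a tree $\cT(h,\alpha)$, and compute the homes. The table has one entry $G(i,I)$ for each node $i$ of $\cT$ and each $I\in\cJ$. Informally, this is the price of keeping $i$ active throughout $I$ and serving the clients in
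\[
Q(i,I)=\{q: t_q\in I\text{ and the home of $q$ is in the subtree of $i$}\}.
\]

\paragraph{Base case.}
For a leaf $i$, let $G(i,I)$ be the least cost of a lease $a$ with $y_a\in\range(i)$ and $I_a=I$. If there is no such lease, the entry is infinite. No client has a leaf as its home, so $Q(i,I)=\emptyset$.

\paragraph{Updating the table.}
Let $C$ be an internal node. For a time $t$ and a nonempty set $A$ of children of $C$, define
\[
g_{C,t}(A)=\sum_q w_q\min_{i\in A}\delta(x_q,i).
\]
The sum is over the clients with $t_q=t$ whose home is $C$ or lies in the subtree of a child outside $A$. Put $g_{C,t}(\emptyset)=\infty$.

A \emph{schedule} for $(C,I)$ is a set $\Psi$ of pairs $(i,J)$, where $i$ is a child of $C$, $J\in\cJ$ and $J\subseteq I$. Let $\Psi(t)$ be the set of children $i$ such that $t\in J$ for some $(i,J)\in\Psi$. We set
\begin{equation}\label{eq:dp}
G(C,I)=\min_{\Psi}\Big(\sum_{(i,J)\in\Psi}G(i,J)+\sum_{t\in I}g_{C,t}(\Psi(t))\Big).
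\end{equation}
Section~\ref{sec:time} explains how to evaluate this minimum. With each finite entry we store a set $F(i,I)$ of leases. At a leaf it consists of the minimizing lease. At an internal node it is the union of the sets $F(i,J)$ over a minimizing schedule. The dynamic program returns $F(Y,[T])$, where $Y$ denotes the root.

\paragraph{Improving the guiding solution.}
Given $S_k$, run the dynamic program with $S=S_k$ for all $HM$ pairs $(h,\alpha)$, and let $S_{k+1}$ be the cheapest solution returned. The algorithm outputs $S_k$ for $k=\lceil\log_2n\rceil+1$.

\subsubsection{Proof of Correctness}

The first lemma shows that the table never underestimates the true cost. The second shows that it is at least as good as any placement.

\begin{lemma}\label{lem:sound}
Suppose that $G(i,I)<\infty$, and let $F=F(i,I)$. Then the leases of $F$ are located in $\range(i)$, their intervals cover $I$, and
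\[
f(F)+\sum_{q\in Q(i,I)}w_q\min_{a\in F(t_q)}\dist(x_q,y_a)\le G(i,I).
\]
\end{lemma}

\begin{proof}
We use induction on the tree. The statement is clear at the leaves. Let $C$ be an internal node with minimizing schedule $\Psi$. Since the entry is finite, $\Psi(t)\ne\emptyset$ for all $t\in I$. By induction, for each $t\in I$ and each $i\in\Psi(t)$, the set $F(C,I)$ has a lease in $\range(i)$ that is active at $t$. This gives the covering claim, and the claim about locations is immediate.

The opening costs are paid for by the entries $G(i,J)$ with $(i,J)\in\Psi$. Now let $q\in Q(C,I)$. If the home of $q$ is in the subtree of some $i\in\Psi(t_q)$, then $q\in Q(i,J)$ for some $(i,J)\in\Psi$, and $G(i,J)$ also pays for its connection. Otherwise $q$ contributes $w_q\min_{i\in\Psi(t_q)}\delta(x_q,i)$ to $g_{C,t_q}(\Psi(t_q))$. By the previous paragraph, this is at least its connection cost.
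\end{proof}

\begin{lemma}\label{lem:complete}
Every placement $\Phi$ in $\cT$ satisfies $G(Y,[T])\le\val(\Phi)$.
\end{lemma}

\begin{proof}
Assume that $\val(\Phi)<\infty$. For an internal node $C$ and $I\in\cJ$, call $(C,I)$ \emph{closed} if $C$ is active throughout $I$ and every lease placed in the subtree of $C$ has its interval inside $I$ or disjoint from $I$. Let $\val(C,I)$ be the sum of two terms: the cost of the pairs $(a,i)\in\Phi$ with $i$ in the subtree of $C$ and $I_a\subseteq I$, and the weighted charges of the clients in $Q(C,I)$. Every time step has a client, so $(Y,[T])$ is closed, and $\val(Y,[T])=\val(\Phi)$. It suffices to prove by induction that $G(C,I)\le\val(C,I)$ for all closed pairs.

We build a schedule $\Psi$ for a closed pair $(C,I)$. For each child $i$ of $C$, consider the leases that are placed in the subtree of $i$ and have their intervals inside $I$.
\begin{itemize}
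\item If $i$ is a leaf, add $(i,I_a)$ for each such lease $a$. Here $G(i,I_a)\le f_a$.
\item If $i$ is internal, take the intersection graph of their intervals. For each connected component, add $(i,J)$, where $J$ is the union of the component. These sets $J$ are pairwise disjoint, and they belong to $\cJ$ by \eqref{eq:closed}. Each pair $(i,J)$ is closed, so $G(i,J)\le\val(i,J)$ by induction.
\end{itemize}
For $t\in I$, the set $\Psi(t)$ is exactly the set of active children of $C$, and it is nonempty. Each pair of $\Phi$ that is counted in $\val(C,I)$ is counted at most once in the bounds above.

Now let $q\in Q(C,I)$. If its home is in the subtree of a child $i$ that is active at $t_q$, then $q$ is counted in exactly one term $\val(i,J)$, and not in $g_{C,t_q}(\Psi(t_q))$. Otherwise $q$ is counted in no term $\val(i,J)$. In this case $C$ is the first active node on the path from its home to the root, so $q$ contributes exactly $w_q\charge(q)$ to $g_{C,t_q}(\Psi(t_q))$. Hence the expression in \eqref{eq:dp} for this schedule is at most $\val(C,I)$.
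\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facilities} (correctness)]
Lemmas~\ref{lem:structure}, \ref{lem:sound} and~\ref{lem:complete} show that $S_{k+1}$ is feasible and that $\cost(S_{k+1})\le(1+\eps)\opt+\eps\cost(S_k)$. For $k=\lceil\log_2n\rceil+1$ we obtain
\[
\cost(S_k)\le\Big(\frac{1+\eps}{1-\eps}+\eps^kn\Big)\opt\le(1+4\eps)\opt.
\]
Running the algorithm with $\eps/4$ in place of $\eps$ gives the stated ratio.
\end{proof}

\subsubsection{Time Complexity}\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{thm:facilities} (time complexity)]
The tree has $L+1=N^{O(1)}$ levels, and $|\cJ|=O(T^2)$. Up to factors polynomial in $\kappa$, it takes polynomial time to build the tree, the ranges and the homes, and to evaluate one value $g_{C,t}(A)$. The dynamic program is run $O(HM\log(n+1))$ times. It remains to evaluate \eqref{eq:dp} at a node $C$, which has at most $\kappa$ children.

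\paragraph{Laminar instances.}
For $J\in\cJ$ and a set $A$ of children, let $G'(J,A)$ be the minimum in \eqref{eq:dp} for the interval $J$, with $\Psi(t)$ replaced by $A\cup\Psi(t)$. Then $G(C,I)=G'(I,\emptyset)$. Let $J_1,\dots,J_m$ be the maximal members of $\cJ$ that are strictly contained in $J$, and let $J^\circ=J\setminus\bigcup_\ell J_\ell$. The $J_\ell$ are disjoint, and every interval in a schedule for $(C,J)$ equals $J$ or lies in one of them. Branching on the set $A'$ of children $i$ with $(i,J)\in\Psi$ gives
\[
G'(J,A)=\min_{A'}\Big(\sum_{i\in A'}G(i,J)+\sum_{t\in J^\circ}g_{C,t}(A\cup A')+\sum_{\ell=1}^mG'(J_\ell,A\cup A')\Big).
\]
All these values can be computed in time $2^{O(\kappa)}N^{O(1)}$.

\paragraph{General instances.}
Table entries are nonnegative. We may therefore assume that a schedule has, for each child, at most one interval with a given left endpoint, since a shorter one can be deleted. Scan the times of $I$ from left to right. The state after time $t$ records, for each child, the largest right endpoint among its chosen intervals that start no later than $t$, or $0$ if there are none. A transition to time $t$ chooses, for each child, at most one interval inside $I$ that starts at $t$. It pays the table entries of these intervals and $g_{C,t}(\Psi(t))$, and the new state determines $\Psi(t)$. Thus \eqref{eq:dp} is a shortest path problem in an acyclic graph of size $(T+1)^{O(\kappa)}$.

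\medskip
The total time is $2^{O(\kappa)}N^{O(1)}$ in the first case and $N^{O(\kappa)}$ in the second. By \eqref{eq:parameters}, $\log\kappa=2^{O(\ddim)}/\eps^2$.
\end{proof}

\section{Interval Facility Location with Low-dimensional Clients}\label{sec:clients}

When only $X$ is doubling, we merge facility locations that the clients can hardly tell apart. The remaining locations form a doubling set.

\begin{theorem}\label{thm:clients}
Theorem~\ref{thm:facilities} also holds when $X$, rather than $Y$, has doubling dimension at most $\ddim$, with $\tau=2^{(1/\eps)^{O(\ddim)}}$.
\end{theorem}

\begin{proof}
For $y\in Y\setminus X$, let $u(y)$ be the largest power of two that is at most $\dist(y,X)$. For each such value $u$, fix an $\eps u$-net $X_u$ of $X$. The \emph{signature} of $y$ consists of $u=u(y)$ and the set of pairs
\[
\big(z,\ \lceil\dist(y,z)/(\eps u)\rceil\big)\qquad\text{for } z\in X_u\text{ with }\dist(y,z)\le4u/\eps.
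\]
Let $Y'$ consist of $Y\cap X$ and one point for each signature that occurs. Move every lease located outside $X$ to the point of $Y'$ with the same signature, keeping its interval and its cost.

\paragraph{Distances are preserved.}
Let $y,y'$ have the same signature, and let $x\in X$. Note that $\dist(x,y)\ge u$. Suppose first that $\dist(x,y)\le3u/\eps$. A point $z\in X_u$ within distance $\eps u$ of $x$ appears in the signature, so
\[
\dist(x,y')\le\eps u+\dist(z,y)+\eps u\le\dist(x,y)+3\eps u.
\]
Suppose next that $\dist(x,y)>3u/\eps$. Some $z\in X_u$ has $\dist(y,z)\le(2+\eps)u$, and it appears in the signature. Hence $\dist(y,y')\le(4+3\eps)u\le5u$.

In both cases $\dist(x,y')\le(1+3\eps)\dist(x,y)$. By symmetry, moving the leases changes the cost of any solution by a factor of at most $1+3\eps$ in either direction.

\paragraph{The set $Y'$ is doubling.}
Consider a ball of $Y'$ of radius $r$. It suffices to cover it by $2^{(1/\eps)^{O(\ddim)}}$ sets of diameter at most $r/2$.

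First take its points with $\dist(y,X)\le r/8$. Their nearest neighbors in $X$ form a set of diameter at most $3r$, which splits into $2^{O(\ddim)}$ parts of diameter at most $r/4$. Grouping the points accordingly gives sets of diameter at most $r/2$.

The other points have $\dist(y,X)>r/8$, and these distances differ by at most $2r$. So $u(y)$ takes only $O(1)$ values on them, each larger than $r/16$. For one such value $u$, all net points in their signatures lie in a set of diameter at most $2r+8u/\eps=O(u/\eps)$. By Lemma~\ref{lem:packing}, there are $(1/\eps)^{O(\ddim)}$ such net points. In a given signature, each of them is absent or carries one of $O(1/\eps^2)$ values. Hence there are only $2^{(1/\eps)^{O(\ddim)}}$ of these other points, and we cover them by singletons.

\medskip
Thus $Y'$ has doubling dimension $(1/\eps)^{O(\ddim)}$. Apply Theorem~\ref{thm:facilities} to the new instance and rescale $\eps$.
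\end{proof}

\section{Stochastic Facility Location and Facility Leasing}

Both problems of Section~\ref{sec:problems} reduce exactly to interval facility location.

\begin{proof}[Proof of Theorem~\ref{thm:stochastic}]
Number the nodes of the scenario tree in depth-first preorder and use the numbers as times. The subtree of a node $v$ becomes an interval $I_v$, and these intervals are laminar. For each $v$ and $y$ with $o_v(y)<\infty$, create a lease at $y$ with interval $I_v$ and cost $p_vo_v(y)$. For each $v$ and $x$ with $\mu_v(x)>0$, create a client at $x$ with time $v$ and weight $p_v\mu_v(x)$. A lease created for $u$ is active at time $v$ exactly when $u\preceq v$. So policies correspond to sets of leases of the same cost. Apply the laminar case of Theorem~\ref{thm:facilities} or~\ref{thm:clients}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leasing}]
Any useful lease can be postponed so that it starts at the first arrival time that it covers. It therefore suffices to list one lease for each facility, type and arrival time. Use the sorted arrival times as time steps, and apply Theorem~\ref{thm:facilities} or~\ref{thm:clients}.
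\end{proof}

\subsection{Two Stages with Sample Access}

Here the first-stage costs $o(y)$ are finite and known, and all demand arrives in the second stage. A scenario $\omega$, consisting of demands and second-stage costs $o_\omega(y)$, is available only by sampling. The following argument is that of Charikar, Chekuri and P\'al \cite{CCP05}, specialized to our problem.

\begin{corollary}\label{cor:blackbox}
Suppose that $o_\omega(y)\le\lambda\,o(y)$ for all $\omega$ and $y$, where $\lambda\ge1$ is given, and that the optimal expected cost is finite. Under the assumptions of Theorem~\ref{thm:stochastic}, an algorithm that draws $O(\lambda^2|Y|/\eps^2)$ scenarios finds a $(1+\eps)$-approximate policy with probability at least $9/10$. Each stage takes time $2^{2^\tau}$ times a polynomial in the length of the input and of the samples.
\end{corollary}

\begin{proof}
For $F\subseteq Y$, let $V(F,\omega)$ be the optimal second-stage cost when $F$ is already open, and let $\phi(F)=o(F)+\E\,V(F,\omega)$. Let $\widehat\phi$ be the same function for the empirical distribution of the samples, and let $F^*$ minimize $\phi$. Since $F$ can also be opened in the second stage,
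\[
0\le V(\emptyset,\omega)-V(F,\omega)\le\lambda\,o(F).
\]
Apply Hoeffding's inequality to this difference, with a union bound over the $2^{|Y|}$ sets $F$. With probability at least $19/20$, the number $\xi=\widehat\phi(\emptyset)-\phi(\emptyset)$ satisfies $|\widehat\phi(F)-\phi(F)-\xi|\le\eps\,o(F)$ for all $F$. By Markov's inequality, $\widehat\phi(F^*)\le20\phi(F^*)$ with probability at least $19/20$.

Theorem~\ref{thm:stochastic}, applied to the samples, gives a first-stage set $F$ with $\widehat\phi(F)\le(1+\eps)\widehat\phi(F^*)$. If both events hold, then
\[
\phi(F)-\phi(F^*)\le\eps\widehat\phi(F^*)+\eps\,o(F)+\eps\,o(F^*)\le21\eps\,\phi(F^*)+\eps\,\phi(F).
\]
Once the actual scenario is known, apply Theorem~\ref{thm:stochastic} to it with the facilities of $F$ at cost zero. The expected cost of this policy is at most $(1+\eps)\phi(F)\le(1+O(\eps))\phi(F^*)$. Rescale $\eps$.
\end{proof}

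\section{Hardness on Tree Metrics}

We reduce from Max-Cut on graphs of maximum degree three, which is APX-hard \cite{AK00}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $(V,E)$ be such a graph, without isolated vertices.

\paragraph{The instance.}
The tree has a root $c$. For each $v\in V$, the root has a child $m_v$ at distance $1$, and $m_v$ has two leaves $y_v^0,y_v^1$, each at distance $2$ from it. In the first stage only leaves can be opened, each at cost $12$. The scenarios are as follows.
\begin{itemize}
\item One \emph{vertex scenario} has demand $6$ at every $m_v$, and nothing can be opened in it.
\item For each edge $uv$, with a fixed orientation, and each $a\in\{0,1\}$, an \emph{edge scenario} has demand $1$ at $y_u^a$ and at $y_v^{1-a}$. Only $c$ can be opened in it, at cost $1$.
\end{itemize}
Make the $2|E|+1$ scenarios equally likely, and multiply all demands and second-stage costs by $2|E|+1$. The objective is then the first-stage cost plus the sum of the scenario costs as listed above. Infinite opening costs can be replaced by polynomially large ones.

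\paragraph{Normalizing a solution.}
If neither leaf of $v$ is open, open one. This costs $12$, and it reduces the distance for $m_v$ from at least $4$ to $2$, which saves at least $12$. Do this for all $v$. Next, if both leaves of $v$ are open, close one, which saves $12$. The only demands affected are those at the closed leaf. They occur in at most three edge scenarios, and each can use the other leaf at cost $4$. So, without increasing the cost, we may assume that exactly one leaf $y_v^{\sigma(v)}$ is open for each $v$.

\paragraph{The cost of a normalized solution.}
The first stage and the vertex scenario cost $12|V|$ each. Consider an edge scenario in which $k$ of the two demands lie at closed leaves. Each of these demands is at distance $4$ from an open leaf and at distance $3$ from $c$. The scenario therefore costs $\min\{4k,1+3k\}$, which is $0$, $4$ or $7$ for $k=0,1,2$.

If $\sigma(u)\ne\sigma(v)$, the two scenarios of $uv$ have $k=0$ and $k=2$, and they cost $7$ in total. Otherwise both have $k=1$, and they cost $8$ in total. Hence the objective is
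\[
24|V|+8|E|-\operatorname{cut}(\sigma),
\]
where $\operatorname{cut}(\sigma)$ is the number of edges cut by $\sigma$. Let $\gamma$ be the size of a maximum cut. Since $|V|\le2|E|$ and $|E|\le2\gamma$, the optimum is at most $112\gamma$. A $(1+\eps)$-approximate policy thus yields a cut of size at least $(1-112\eps)\gamma$.
\end{proof}

\end{document}
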